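# On the number of twisted sums of two Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct separable Banach spaces $X$ and $Y$ for which $\operatorname{Ext}(X,Y)$ is one-dimensional. We also show that every positive integer is the number of non-isomorphic twisted sums of some pair of separable Banach spaces. As a by-product, $\ell_1$ contains an $\mathcal L_1$-space whose finite powers are pairwise non-isomorphic. The construction turns extensions into solutions of a linear equation on a measured family of weighted trees, and the main step is a rigidity theorem for this equation.

## 1 Introduction

A *twisted sum* of Banach spaces $Y$ and $X$ is the middle term of an exact sequence $0\to Y\to Z\to X\to0$ of Banach spaces and operators. The equivalence classes of such sequences form a vector space $\operatorname{Ext}(X,Y)$; see [CC3]. Let $\operatorname{Tw}(X,Y)$ be the number of isomorphism types of twisted sums of $Y$ and $X$. When all sequences split, $\dim\operatorname{Ext}(X,Y)=0$ and $\operatorname{Tw}(X,Y)=1$. We show that all other finite values occur as well.

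**Theorem 1.** *There are a separable $\mathcal L_1$-space $X$ and a closed subspace $Y$ of $\ell_1$ such that:*

(a) *$\operatorname{Ext}(X,Y)$ is one-dimensional, and hence $\dim\operatorname{Ext}(X,Y^n)=n$ for all $n\ge1$;*

(b) *$\operatorname{Tw}(X^l,Y^l)=l+1$ for all $l\ge1$.*

Earlier work on the size of $\operatorname{Ext}(X,Y)$ falls into three cases:

1. $X$ or $Y$ is isomorphic to its square;
2. the spaces are allowed to be quasi-Banach;
3. $X$ and $Y$ are arbitrary Banach spaces.

The first case covers most classical examples, such as the twisted sums of $\ell_p$-spaces in [KP]. There $\operatorname{Ext}(X,Y)$ is isomorphic to its own square, so its dimension is zero or infinite.

In the second case finite dimensions do occur. For $0<p<1$ the dual of $L_p$ is zero, and $\operatorname{Ext}(L_p,\mathbb R)=0$ by [Ka1]. Hence $\operatorname{Ext}(L_p/\mathbb R1,\mathbb R)$ is one-dimensional. This argument needs a space with trivial dual, which the Hahn–Banach theorem excludes for Banach spaces.

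For the third case, Cabello Sánchez and Castillo asked in [CC1, p. 387] whether $\operatorname{Ext}(X,Y)$ can be nonzero and Hausdorff in its natural topology. They answered this in [CC2], with $Y=c_0$ and $X$ nonseparable. Those examples have infinite dimension. Finite dimension is a stronger requirement, because $\operatorname{Ext}(X,Y)$ is the cokernel of an operator and an operator range of finite codimension is closed. To our knowledge it has remained open whether $0<\dim\operatorname{Ext}(X,Y)<\infty$ is possible for Banach spaces, separable or not.

Any such example consists of spaces not isomorphic to their squares. Spaces of this kind are known among reflexive spaces [Fi] and $\mathcal L_\infty$-spaces [AH]. Corollary 4.6 gives one among the $\mathcal L_1$-subspaces of $\ell_1$.

We reduce Theorem 1 to a problem about trees. There is a separable space $B$ such that the operators $L_1\to B$, modulo the representable ones, correspond to functions $k(x,y)$ that are $\ell_{3/2}$-summable in $y$. We let $x$ and $y$ range over a compact space partitioned into weighted trees, and we consider a difference operator $L$ on these trees. The space $Y$ is designed to factor out the range of $L$ in the variable $y$. The space $X$ is designed to impose the equation $Lk=0$ in the variable $x$, together with a growth condition. Then $\operatorname{Ext}(X,Y)$ becomes the space of solutions. We prove that every solution comes from an isometry between trees, and the weights are chosen so that the identity is the only isometry.

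Several ingredients are adapted from earlier work. The space $B$ is a variant of the predual of the James tree space [LS], built by interpolation in the spirit of [GM] and [PX]. Kernels of surjections from $\mathcal L_1$-spaces were studied, in connection with representability, in [KPe]. The rigidity theorem is a relative of the theorems of Bader–Muchnik [BM] and Garncarek [Ga] that a boundary representation determines the underlying metric. Its proof uses Adams's idea of selecting ends by averaging [Ad] and the cross-ratio method of Sullivan [Su].

Section 2.1 defines the trees, and Section 2.2 lists the facts on extensions that we quote. The rigidity theorem is stated and proved in Section 3. Section 4 constructs the spaces and uses nothing from Section 3 except the statement of Theorem 2.

## 2 Preliminaries

Throughout, $r=3/2$, and $C$ denotes a constant that may change from line to line. Scalars are real; for the complex case see Section 3.3. We use the Lusin–Novikov theorem on Borel sets with countable sections and the Jankov–von Neumann selection theorem [Ke, 18.10 and 18.1].

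### 2.1 Trees and Kernels

Let $K=SO(3)$, with Haar measure $\mu$ and an invariant metric. By a theorem of Hausdorff, $K$ contains $\mathbb Z_2*\mathbb Z_3$ [Wa]. So there are half-turns $s_1,s_2,s_3$ generating a group $\Gamma\cong\mathbb Z_2*\mathbb Z_2*\mathbb Z_2$. Proper closed subgroups of $K$ are virtually abelian, so $\Gamma$ is dense and acts ergodically on $K$ by left translation. Each orbit $O$ is a 3-regular tree in which the neighbours of $x$ are the points $s_ix$.

Choose a unit vector $a$ orthogonal to the axes of $s_1$ and $s_2$. Choose an even continuous function $q:S^2\to[0,0.01]$ that is preserved by no nontrivial rotation. Put $g(x)=q(x^{-1}a)$ and
$$p_1=0.35+g,\qquad p_2=0.32-g,\qquad p_3=0.33 .$$
Since $s_1a=s_2a=-a$, we have $p_i(s_ix)=p_i(x)$. Also $p_1+p_2+p_3=1$.

The edge $\{x,s_ix\}$ receives the weight $p(x,s_ix)=p_i(x)$ and the length $\log((1-p_i(x))/p_i(x))$, which lies in $(1/2,1)$. Let $d$ be the resulting metric on an orbit, let $n(x,y)$ be the number of edges between $x$ and $y$, and put $\theta(x,y)=e^{-d(x,y)/2}$. For neighbours we have $\theta^2=p/(1-p)$.

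**Lemma 2.1.** *If a map $\iota:O\to O'$ between orbits preserves the distance between neighbours, then $O'=O$ and $\iota$ is the identity.*

*Proof.* By the bounds on the lengths, $\iota$ sends edges to edges of the same weight. The $p_i$ have disjoint ranges, so $\iota(s_ix)=s_i\iota(x)$ and $g(\iota(x))=g(x)$. Thus $g(\gamma\iota(x))=g(\gamma x)$ for all $\gamma\in\Gamma$, and by density for all $\gamma\in K$. Hence $x^{-1}\iota(x)$ preserves $q$, so $\iota(x)=x$. ∎

Let $\partial O$ be the space of ends of $O$. For $x\ne y$ let $\partial(x,y)$ be the set of ends whose ray from $x$ passes through $y$, and let $y^-$ be the neighbour of $y$ in the direction of $x$. Since the weights at each vertex add up to 1, the formula
$$\nu_x(\partial(x,y))=(1-p(y^-,y))\,e^{-d(x,y)}\tag{1}$$
defines a nonatomic probability measure $\nu_x$ on $\partial O$. For neighbours, $\nu_x(\partial(x,y))=p(x,y)$. Moreover
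$$\frac{d\nu_y}{d\nu_x}(\xi)=e^{\beta_\xi(x,y)},\qquad\text{where }\ \beta_\xi(x,y)=\lim_{t\to\xi}\,(d(x,t)-d(y,t)).$$

Identify the spaces $L_2(\nu_x)$, $x\in O$, by multiplying with square roots of these derivatives, and call the resulting Hilbert space $H_O$. The product of $h,h'\in H_O$ is a signed measure on $\partial O$ of total mass $\langle h,h'\rangle$. Let $v_x\in H_O$ be the constant function 1 of $L_2(\nu_x)$. Then $v_x^2=\nu_x$ and $v_y=e^{\beta_\xi(x,y)/2}v_x$.

**Definition 2.2.** For a scalar or vector valued function $h$ on an orbit, or on $K$, let
$$(Lh)(x)=h(x)+\sum_{y\sim x}\frac{\theta(x,y)}{1-\theta(x,y)^2}\bigl(\theta(x,y)h(x)-h(y)\bigr),$$
where $y\sim x$ means that $y$ is a neighbour of $x$.

The matrix $L(x,y)$ is symmetric, and its coefficients are continuous on $K$. Suppose $h>0$ and $h(y)/h(x)=\theta(x,y)^{\pm1}$ on every edge. Then
$$(Lh)(x)=h(x)\bigl(1-\#\{y\sim x:h(y)>h(x)\}\bigr).\tag{2}$$
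In particular, $L\theta(o,\cdot)=1_{\{o\}}$ for each $o\in O$, and the function $x\mapsto v_x$ satisfies $Lv=0$.

Part (a) of the next lemma is a form of the Kunze–Stein phenomenon; compare [FP].

**Lemma 2.3.** *The following hold with constants independent of the orbit $O$.*

(a) *The formula $Vf=\sum_yf(y)v_y$ defines a bounded operator $V:\ell_r(O)\to H_O$.*

(b) *$L$ is injective on $\ell_r(O)$, and $VL=0$.*

(c) *If $f\in\ell_r(O)$ and $Vf=0$, then $Gf(x)=\sum_y\theta(x,y)f(y)$ satisfies $LGf=f$ and $\|Gf\|_r\le C\|f\|_r$.*

*Proof.* Put $w(x,y)=e^{-2d(x,y)/5}$. By (1) we have $\sum_{n(x,y)=n}e^{-d(x,y)}\le2$, so
$$\sum_{y:\,n(x,y)=n}w(x,y)^3\le2e^{-n/10}.\tag{3}$$
Split $\partial O$ according to the vertex at which an end leaves the segment $[x,y]$. By (1), each of the $n(x,y)+1$ pieces contributes at most $\theta(x,y)$ to $\langle v_x,v_y\rangle$. Hence $\langle v_x,v_y\rangle\le Cw(x,y)$.

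Fix a root $o$, let $O_x=\{y:x\in[o,y]\}$, and put $f^*(x)=\sum_{y\in O_x}w(x,y)|f(y)|$. For given $y$ and $n$ there is at most one $x$ with $y\in O_x$ and $n(x,y)=n$. So by Hölder's inequality and (3), the terms with $n(x,y)=n$ contribute at most $(2e^{-n/10})^{1/3}\|f\|_r$ to $\|f^*\|_r$. Thus $\|f^*\|_r\le C\|f\|_r$.

(a) If $t$ is the last common vertex of $[o,x]$ and $[o,y]$, then $w(x,y)=w(t,x)w(t,y)$. Therefore
$$\|Vf\|^2\le C\sum_{x,y}w(x,y)|f(x)f(y)|\le C\|f^*\|_2^2\le C\|f\|_r^2 .$$

(b) By (3), $\theta(x,\cdot)\in\ell_3(O)$, so $Gf$ is defined for every $f\in\ell_r(O)$. Since $L$ is symmetric and $L\theta(x,\cdot)=1_{\{x\}}$, we have $GLf=f=LGf$. The identity $VL=0$ follows from $Lv=0$.

(c) Let $x\ne o$ and $U=\partial(o,x)$, so that $\nu_x(U)\ge1/2$. For $y\notin O_x$ we have $v_y=\theta(x,y)v_x$ on $U$. Pairing $Vf=0$ with $1_Uv_x$ gives
$$\nu_x(U)\Bigl|\sum_{y\notin O_x}\theta(x,y)f(y)\Bigr|\le\sum_{y\in O_x}|f(y)|\langle v_y,v_x\rangle\le Cf^*(x).$$
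Since $\theta\le w$, it follows that $|Gf|\le Cf^*$ everywhere. ∎

**Definition 2.4.** Let $\Omega$ be a standard $\sigma$-finite measure space.

(a) A *kernel on $\Omega$* is a Borel function $k:\Omega\times K\to\mathbb R$ with $\sup_\omega\|k(\omega,\cdot)\|_{\ell_r(K)}<\infty$. Kernels that agree for almost all $\omega$ are identified.

(b) The kernel $k$ is *diffuse* if $k(\cdot,y)=0$ almost everywhere, for each $y\in K$.

(c) For an orbit $O'$ put $Vk(\omega,O')=\sum_{y\in O'}k(\omega,y)v_y$. The kernel $k$ is *null* if, for almost all $\omega$, we have $Vk(\omega,O')=0$ for every orbit $O'$.

### 2.2 Extensions

We use the Yoneda groups $\operatorname{Ext}^n$ and their long exact sequences, as presented in [CCG]. An *$L_1$-space* will mean a space $A=L_1(\Omega)$ with $\Omega$ as in Definition 2.4. An operator $T:A\to E$ is *representable* if $Tf=\int f(\omega)\varphi_\omega\,d\omega$ for some bounded strongly measurable $\varphi:\Omega\to E$.

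**Fact 2.5.**

(a) If $X$ is an $\mathcal L_1$-space and $E$ is complemented in its bidual, then $\operatorname{Ext}^n(X,E)=0$ for all $n\ge1$. This applies when $E$ is a dual space or an $L_1$-space. (Lindenstrauss's lifting theorem; see [CCG, Theorem 4.1].)

(b) The kernel of a surjection between $\mathcal L_1$-spaces is an $\mathcal L_1$-space [LR, Proposition 5.2].

(c) An operator on an $L_1$-space is representable if and only if it factors through $\ell_1$ (Lewis–Stegall). Such an operator therefore lifts through every surjection. Operators from an $L_1$-space into $\ell_1$ or into a reflexive space are representable [DU, Chapter III].

(d) The operators $U:L_1(\Omega)\to L_1(\Omega')$ are exactly the maps $Uf=\int f(\omega)U_\omega\,d\omega$, where $(U_\omega)$ is a bounded Borel family of measures on $\Omega'$ such that $|U_\omega|(N)=0$ almost everywhere for each null set $N$. (Disintegrate over $\Omega$ the measure on $\Omega\times\Omega'$ that represents $U$; see [Ka2].)

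## 3 The Problem on Trees

Let $\delta$ be the kernel on $K$ with $\delta(x,y)=1$ if $x=y$, and $\delta(x,y)=0$ otherwise. By Lemma 2.3 it satisfies the hypotheses of the following theorem.

**Theorem 2.** *Let $k$ be a kernel on $K$ and put $u=Vk$. Suppose there is a constant $C$ such that, for almost all $x\in K$ and all orbits $O'$,*

(i) *$(Lu(\cdot,O'))(x)=0$;*

(ii) *$\bigl\|\sum_{\gamma\in F}u(\gamma x,O')\bigr\|\le C|F|^{1/r}$ for every finite $F\subseteq\Gamma$.*

*Then $k-c\delta$ is null for some scalar $c$.*

After changing $k$ on an invariant null set, we may assume that (i) and (ii) hold for all $x$. Let $\Sigma$ be the set of pairs $z=(x,O')$ such that $u(\cdot,O')$ is not identically zero on $\Gamma x$. By Lusin–Novikov we can choose points $\tau(z)\in O'$ so that the pairs $(x,\tau(z))$ form a Borel subset of $K^2$ with countable sections. We identify $\Sigma$ with this set.

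Let $m$ be the $\sigma$-finite measure on $\Sigma$ obtained by integrating counting measure on the sections against $\mu$. The action $\gamma(x,O')=(\gamma x,O')$ preserves $m$. We may assume $m(\Sigma)>0$.

In this section $z$ always stands for $(x,O')$, and $O=\Gamma x$. For $x'\in O$ we write
$$u_{x'}=u(x',O'),\qquad\sigma_{x'}=u_{x'}^2,\qquad M(x')=\|u_{x'}\|^2 .$$
Thus $\sigma_{x'}$ is a measure on $\partial O'$ of mass $M(x')$. Since $r\le2$, Lemma 2.3(a) shows that $M$, as a function on $\Sigma$, is bounded and $m$-integrable.

### 3.1 The Boundary Map

**Lemma 3.1.** *The following hold for almost all $z$.*

(a) *There is a map $\eta:\partial O'\to\partial O$, defined $\sigma_x$-almost everywhere and depending only on $(O,O')$, such that*
$$u_{x'}(\xi)=e^{\beta_{\eta(\xi)}(x,x')/2}\,u_x(\xi)\qquad(x'\in O).$$

(b) *$M$ is a positive constant on $O$, and $\eta_*\sigma_x=M\nu_x$.*

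*Proof.* (a) Fix $h\in H_{O'}$ and $\varepsilon>0$. By (ii), a finite set of $j$ points $x'\in O$ with $\langle u_{x'},h\rangle>\varepsilon$ satisfies $\varepsilon j\le Cj^{1/r}\|h\|$. So $u_{x'}\to0$ weakly as $x'\to\infty$ in $O$. For $y\in O'$, the function
$$x'\longmapsto\sum_{y'\in O'}3^{-n(y,y')}|\langle u_{x'},v_{y'}\rangle|$$
therefore tends to zero at infinity. It is not identically zero, because each $u_{x'}$ lies in the closed span of the $v_{y'}$. Let $\kappa_y$ be the uniform probability measure on the finite set where it attains its maximum.

Let $W=\{(z,\xi):\xi\in\partial O'\}$, with the measure $\int\nu_{\tau(z)}\,dm(z)$. The group $\Gamma$ acts nonsingularly on $W$ through the first coordinate. Let $y_0,y_1,\dots$ be the ray from $\tau(z)$ to $\xi$, and put
$$w_{i,n}(z,\xi)=\frac1n\sum_{t<n}\kappa_{y_t}\{x'\in O:n(x',s_ix)<n(x',x)\}.$$
Then $\sum_iw_{i,n}\le1$. The rays from $\tau(z)$ and $\tau(s_iz)$ to $\xi$ merge, so $w_{i,n}(z,\xi)+w_{i,n}(s_iz,\xi)\to1$. Taking a weak\* cluster point in $L_\infty(W)^3$, we get functions $w_i\ge0$ with
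$$\sum_iw_i\le1,\qquad w_i(z,\xi)+w_i(s_iz,\xi)=1 .\tag{4}$$

Write $\theta_i=\theta(x,s_ix)$, and consider the signed measures
$$E_i(z)=\frac{\theta_i^2u_x^2+\theta_i^2u_{s_ix}^2-2\theta_iu_xu_{s_ix}}{1-\theta_i^2}$$
on $\partial O'$. They satisfy $E_i(s_iz)=E_i(z)$. Pair (i) with $u_x$, integrate over $\Sigma$, and use the invariance of $m$ and then (4). This gives
$$\begin{aligned}0&=\int\Bigl(\sigma_x+\tfrac12\sum_iE_i(z)\Bigr)(\partial O')\,dm\\&\ge\sum_i\iint w_i\,d\bigl(\sigma_x+E_i(z)\bigr)\,dm=\sum_i\iint w_i\,\frac{(u_x-\theta_iu_{s_ix})^2}{1-\theta_i^2}\,dm .\end{aligned}$$
Hence $u_x(\xi)=\theta_iu_{s_ix}(\xi)$ almost everywhere on $\{w_i>0\}$.

By (4), every edge has positive weight in at least one direction. So for almost all $(z,\xi)$, the function $x'\mapsto u_{x'}(\xi)$ changes by a factor $\theta^{\pm1}$ along every edge of $O$. If it is not identically zero, it has constant sign. By (i) and (2), each vertex then has exactly one neighbour at which its modulus is larger. Following these neighbours leads from every vertex to the same end $\eta(\xi)$, and the formula in (a) holds.

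(b) By (a) and the definition of $\Sigma$, we have $M>0$. For neighbours $x,x'$ put $b(x,x')=\sigma_x(\eta^{-1}\partial(x,x'))$. By (a),
$$b(x,x')=\theta^2\bigl(M(x')-b(x',x)\bigr),$$
and likewise with $x,x'$ interchanged. Solving these two equations gives
$$b(x,x')=p(x,x')M(x)+\frac{\theta^2}{1-\theta^4}\bigl(M(x')-M(x)\bigr).$$
Summing over $x'\sim x$, we get $\sum_{x'\sim x}\frac{\theta^2}{1-\theta^4}(M(x')-M(x))=0$. Multiply by $M(x)$ and integrate, which is allowed since $M\in L_2(m)$. By the invariance of $m$,
$$\int\sum_{x'\sim x}\frac{\theta^2}{1-\theta^4}\bigl(M(x')-M(x)\bigr)^2dm=0 .$$
So $M$ is constant on $O$, and $b=Mp$. Together with (a) and (1), this shows that $\eta_*\sigma_x$ and $M\nu_x$ agree on all the sets $\partial(x,x')$, $x'\in O\setminus\{x\}$. ∎

Define a Markov chain on $\Sigma\times\{1,2,3\}$ as follows. The state $(z,i)$ represents the directed edge from $x$ to $s_ix$. For $j\ne i$ it moves to $(s_iz,j)$ with probability $p_j(s_ix)/(1-p_i(x))$. By Lemma 3.1(b), the finite measure $p_i(1-p_i)M\,dm$ is stationary.

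A two-sided trajectory with state $(z,i)$ at time zero is the same thing as a pair of ends in the rectangle $\partial(s_ix,x)\times\partial(x,s_ix)$. Its conditional law is the normalized restriction of $\nu_x\times\nu_x$ to this rectangle.

**Lemma 3.2.**

(a) *Let $\Phi(z,\alpha,\alpha')$ be a measurable function of $z\in\Sigma$ and $\alpha,\alpha'\in\partial O$ that is unchanged when $z$ is replaced by $s_iz$, for $i=1,2,3$. Then for almost all $z$ it is $\nu_x\times\nu_x$-almost everywhere constant.*

(b) *For almost all $z$ there is a map $\zeta:\partial O\to\partial O'$, depending measurably on $z$ and only through $(O,O')$, such that $\eta\circ\zeta=\mathrm{id}$ almost everywhere and $\zeta_*(M\nu_x)=\sigma_x$.*

*Proof.* (a) The function $\Phi$ is a shift-invariant function of the trajectory. Such a function is measurable with respect to both the past and the future, and these are conditionally independent given the present. So it depends only on the state at time zero.

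Thus, for almost all $z$, the function $\Phi$ is almost everywhere constant on the rectangle of each directed edge of $O$. The rectangles of two consecutive directed edges overlap in a set of positive measure. In a 3-regular tree any two directed edges are linked by a chain of such overlaps. The rectangles cover all pairs of distinct ends, so (a) follows.

(b) For $\alpha\in\partial O$ let $x=x_0,x_1,\dots$ be the ray to $\alpha$. Put
$$z_n=(x_n,O'),\qquad y_n=\tau(z_n),\qquad S_n=\eta^{-1}\partial(x_n,x_{n+1}).$$
Let $\lambda_n$ be the normalized restriction of $\sigma_x$ to $S_n$. By the martingale theorem, for almost all $\alpha$ the measures $\lambda_n$ converge weakly to the conditional measure $\lambda^\alpha$ of $\sigma_x$ on $\eta^{-1}(\alpha)$. By Lemma 3.1(a), this limit does not depend on $x\in O$. It suffices to show that $\lambda^\alpha$ is a point mass, for we can then let $\zeta(\alpha)$ be that point.

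The measures $\sigma_x$ and $\sigma_{x_n}$ are proportional on $S_n$, and $\sigma_{x_n}(S_n)\ge M/4$. Hence $\lambda_n\le4\sigma_{x_n}/M$.

By Egorov's theorem, $\Sigma$ is almost covered by countably many sets on each of which the densities $d\sigma_x/d\nu_{\tau(z)}$ are uniformly integrable. By Poincaré recurrence for the chain, for almost all $(z,\alpha)$ one of these sets contains infinitely many $z_n$. Along this subsequence, for any Borel sets $U_n$,
$$\nu_{y_n}(U_n)\to0\quad\text{implies}\quad\sigma_{x_n}(U_n)\to0 .\tag{5}$$
Pass to a further subsequence on which $y_n$ is constant or converges to an end $\xi_0$.

Suppose $y_n=y$ is constant. The sets $S_n$ decrease to the $\sigma_x$-null set $\eta^{-1}(\alpha)$, and $\sigma_x$ is equivalent to $\nu_y$ on the domain of $\eta$. So $\nu_y(S_n)\to0$, and (5) contradicts $\sigma_{x_n}(S_n)\ge M/4$.

Therefore $y_n\to\xi_0$. If $U$ is a clopen set not containing $\xi_0$, then $\nu_{y_n}(U)\to0$ by (1). By (5), $\lambda_n(U)\to0$. So $\lambda^\alpha$ is the point mass at $\xi_0$. ∎

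### 3.2 The Boundary Map is the Identity

For distinct ends $\alpha,\alpha'$ let $(\alpha|\alpha')_x$ be the distance from $x$ to the geodesic joining them. Then
$$2(\alpha|\alpha')_x-2(\alpha|\alpha')_{x'}=\beta_\alpha(x,x')+\beta_{\alpha'}(x,x').\tag{6}$$

**Proof of Theorem 2.** For $x\in O$ and $y\in O'$ put $a_{x,y}(\alpha)=\log\frac{d\sigma_x}{d\nu_y}(\zeta\alpha)$. This is finite almost everywhere. By Lemma 3.1(a),
$$a_{x',y'}(\alpha)-a_{x,y}(\alpha)=\beta_\alpha(x,x')-\beta_{\zeta\alpha}(y,y').\tag{7}$$
Since $\zeta$ is injective on a set of full measure, the function
$$\Phi(\alpha,\alpha')=2(\alpha|\alpha')_x-2(\zeta\alpha|\zeta\alpha')_y+a_{x,y}(\alpha)+a_{x,y}(\alpha')$$
is defined almost everywhere. By (6) and (7) it depends on neither $x$ nor $y$. So by Lemma 3.2(a), for almost all $z$ it equals a constant $c_0$ almost everywhere.

Fix such a $z$, and let $D$ be an infinite independent sample from $\nu_x$. Almost surely $D$ is dense, (7) holds on $D$, and $\Phi=c_0$ on all pairs of distinct points of $D$.

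Take any vertex $x\in O$ and ends $\alpha_1,\alpha_2,\alpha_3\in D$ lying in the three branches at $x$. Let $y$ be the centre of the tripod with ends $\zeta\alpha_1,\zeta\alpha_2,\zeta\alpha_3$. For $i\ne j$ both Gromov products in $\Phi(\alpha_i,\alpha_j)$ vanish. Hence $a_{x,y}(\alpha_i)=c_0/2$ for $i=1,2,3$.

Now replace $\alpha_3$ by another end in $D$, and let $x'$ and $y'$ be the new centres. By (7),
$$\beta_{\zeta\alpha_1}(y,y')=\beta_{\alpha_1}(x,x').\tag{8}$$
The vertices $x,x'$ lie on the geodesic from $\alpha_2$ to $\alpha_1$, and $y,y'$ lie on the geodesic from $\zeta\alpha_2$ to $\zeta\alpha_1$. Therefore $d(y,y')=d(x,x')$.

Taking $x'=x$ and changing one end at a time, we see that $y=\iota(x)$ depends only on $x$. Taking $x'\sim x$, we see that $\iota$ preserves the distance between neighbours. By Lemma 2.1, $O'=O$ and $\iota$ is the identity. So the two geodesics coincide, and by (8) they have the same orientation. Thus $\zeta$ is the identity on almost every sample $D$, and hence almost everywhere.

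It follows that $\sigma_x=M\nu_x$ and that $\eta$ is the identity. By Lemma 3.1(a), the function $u_x/v_x$ on $\partial O$ does not depend on $x\in O$. By Lemma 3.2(a) it is constant.

We have shown that for almost all $x\in K$ we have $u(x,O')=0$ whenever $O'\ne\Gamma x$, and $u(x,\Gamma x)=c(x)v_x$ for a $\Gamma$-invariant measurable function $c$. By ergodicity, $c$ is constant. ∎

### 3.3 Remarks

The variation of the weights is essential. If $g$ were constant, then $k(x,y)=\delta(xt,y)$ would satisfy (i) and (ii) for every $t\in K$.

Conditions (i) and (ii) pass to real and imaginary parts, so Theorem 2 also holds for complex kernels. The arguments of Section 4 work over either field. Hence Theorem 1 holds for complex Banach spaces as well.

## 4 The Spaces

We first represent kernels by operators. For each $j\ge1$ take a finite $4^{-j}$-net in $K$. For each point $t$ of this net form the *tent* $y\mapsto\max(0,1-2^j\operatorname{dist}(y,t))$.

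A *test sequence* is a bounded sequence $(h_n)$ in $C(K)$ that includes all the tents, and in which each $h_n$ is supported in a union of at most four balls of radius $\varepsilon_n$, where $\varepsilon_n\to0$. Using the tents, choose Borel maps $y\mapsto n_j(y)$ such that $h_{n_j(y)}\to1_{\{y\}}$ pointwise as $j\to\infty$.

Given a test sequence, let $\mathcal M$ be the space of finite signed Borel measures on $K$. Define $J:\mathcal M\to\ell_\infty$ by $J\lambda=(\int h_n\,d\lambda)_n$, and give $J\mathcal M$ the quotient norm. Let $\widehat B$ be the real interpolation space $(J\mathcal M,\ell_\infty)_{1/3,r}$. Its norm is
$$\|\varphi\|=\Bigl(\int_0^\infty\bigl(t^{-1/3}\mathcal K(t,\varphi)\bigr)^r\,\frac{dt}t\Bigr)^{1/r},\qquad\mathcal K(t,\varphi)=\inf_{\lambda\in\mathcal M}\bigl(\|\lambda\|+t\|\varphi-J\lambda\|_\infty\bigr).$$
Let $B$ be the closure in $\widehat B$ of $\{J\lambda:\lambda\text{ is nonatomic}\}$.

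We use the following facts from [BL, Chapters 3 and 5]:

- an operator bounded on both endpoint spaces is bounded on the interpolation space;
- $(\ell_1,\ell_\infty)_{1/3,r}=\ell_r$, with constants independent of the index set;
- $J\mathcal M$ is dense in $\widehat B$;
- $\|J\lambda\|_{\widehat B}\le C\|\lambda\|^{2/3}\|J\lambda\|_\infty^{1/3}$.

**Lemma 4.1.**

(a) *The unit ball of $\widehat B$ is compact under coordinatewise convergence, and $\widehat B$ is a dual space.*

(b) *$B$ is separable.*

(c) *The formula $\varphi^\sharp(y)=\lim_j\varphi(n_j(y))$ defines a bounded surjection $\widehat B\to\ell_r(K)$ with kernel $B$.*

(d) *$\operatorname{Ext}(A,B)=0$ for every $L_1$-space $A$.*

*Proof.* (a) The ball is bounded in $\ell_\infty$. By weak\* compactness in $\mathcal M$, each function $\mathcal K(t,\cdot)$ is lower semicontinuous for coordinatewise convergence. So the ball is closed, by Fatou's lemma, and hence compact. A Banach space whose ball is compact in a Hausdorff locally convex topology is a dual space [Ng].

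(b) If $\lambda$ is nonatomic, then $J\lambda\in c_0$, because $\varepsilon_n\to0$. So the image of a bounded set of nonatomic measures is separable in $\ell_\infty$. By the last of the quoted facts, it is separable in $\widehat B$.

(c) We have $(J\lambda)^\sharp(y)=\lambda(\{y\})$. By density, the limit exists for every $\varphi\in\widehat B$. Replacing the limit by an ultrafilter limit gives an operator that maps $\ell_\infty$ into $\ell_\infty(K)$ and $J\mathcal M$ into $\ell_1(K)$. So $\varphi\mapsto\varphi^\sharp$ is bounded from $\widehat B$ to $\ell_r(K)$, and it vanishes on $B$.

Let $F\subseteq K$ be finite. For $y\in F$ let $\mu_y$ be normalized Haar measure on the ball of radius $\varepsilon$ about $y$, and let $\delta_y$ be the point mass at $y$. Consider the map
$$(c_y)_{y\in F}\longmapsto J\sum_yc_y(\delta_y-\mu_y).$$
It has norm at most 2 from $\ell_1(F)$ to $J\mathcal M$. For small $\varepsilon$, its norm from $\ell_\infty(F)$ to $\ell_\infty$ is bounded independently of $F$. Indeed, all but finitely many $h_n$ have support meeting at most four of the balls, and the remaining $h_n$ are handled by continuity.

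Interpolation now gives $\operatorname{dist}(\varphi,B)\le C\|\varphi^\sharp\|_r$ whenever $\varphi=J\lambda$ and $\lambda$ has finitely many atoms. Such $\varphi$ are dense, so the inequality holds throughout $\widehat B$. The induced map $\widehat B/B\to\ell_r(K)$ is thus bounded below and has dense range.

(d) By Fact 2.5(c), every operator $A\to\ell_r(K)$ lifts to $\widehat B$. By (a) and Fact 2.5(a), $\operatorname{Ext}(A,\widehat B)=0$. Now apply the long exact sequence. ∎

Let $T:L_1(\Omega)\to B$ be an operator. Each coordinate of $T$ is given by a bounded function, so $Tf=\int f(\omega)\varphi_\omega\,d\omega$ coordinatewise. By the martingale theorem, $\varphi_\omega$ is almost everywhere a coordinatewise limit of vectors $T(1_P/|P|)$, with $P$ taken from a refining sequence of partitions that generates the Borel sets. So $\|\varphi_\omega\|_{\widehat B}\le\|T\|$ by Lemma 4.1(a). We define the kernel of $T$ by
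$$k_T(\omega,y)=\varphi_\omega^\sharp(y).$$

**Lemma 4.2.**

(a) *$T$ is representable if and only if $k_T=0$.*

(b) *A kernel has the form $k_T$ if and only if it is diffuse.*

(c) *If $U$ is an operator between $L_1$-spaces, then $k_{TU}=k_TU$, where $(kU)(\omega,y)=\int k(\omega',y)\,dU_\omega(\omega')$.*

*Proof.* (a) By Lemma 4.1(c), $k_T=0$ means that $\varphi_\omega\in B$ almost everywhere. The coordinates separate the points of the separable space $B$, so they generate its Borel sets. Hence $\varphi$ is then strongly measurable. The converse is clear.

(b) By Lemma 4.1(a), any bounded coordinatewise measurable family $(\varphi_\omega)$ in $\widehat B$ defines an operator $T$ into $\widehat B$. By dominated convergence,
$$(Tf)^\sharp(y)=\int f(\omega)\varphi_\omega^\sharp(y)\,d\omega .$$
So $T$ takes values in $B$ exactly when the kernel $\varphi_\omega^\sharp(y)$ is diffuse.

It remains to find, for a given kernel $k$, such a family with $\varphi_\omega^\sharp=k(\omega,\cdot)$. By Lemma 4.1(c), one closed ball of $\widehat B$ contains a solution for every $\omega$. The set of pairs $(\omega,\varphi)$ with $\varphi$ in this ball and $\varphi^\sharp\ne k(\omega,\cdot)$ is the projection of a Borel set with countable sections. So this set and its complement are Borel, and the Jankov–von Neumann theorem gives a measurable choice.

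(c) The coordinatewise density of $TU$ is $\int\varphi_{\omega'}\,dU_\omega(\omega')$. Apply dominated convergence. ∎

From now on, $B$ is the space obtained from the sequence $(h_n)$ of tents. Let $B'$, with the corresponding map $J'$, be obtained from the test sequence that lists both the $h_n$ and the $Lh_n$.

Let $\Lambda$ be the projection onto the coordinates indexed by the $Lh_n$. Then $\Lambda J'\lambda=JL^*\lambda$. The adjoint $L^*$ preserves nonatomic measures, and it acts on atoms by the symmetric matrix $L$. So, by interpolation and density, $\Lambda$ maps $B'$ boundedly into $B$, and
$$k_{\Lambda T}(\omega,\cdot)=Lk_T(\omega,\cdot).\tag{9}$$

Fix a surjection $\pi:\ell_1\to B$ and define
$$\rho:B'\oplus\ell_1\to B,\qquad\rho(b,e)=\Lambda b+\pi e,\qquad Y_0=\ker\rho .$$
Let $Y$ be the kernel of a surjection $\ell_1\to Y_0$.

**Lemma 4.3.** *Let $A=L_1(\Omega)$ be an $L_1$-space.*

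(a) *$\operatorname{Ext}(A,Y)=0$.*

(b) *$\operatorname{Ext}^2(A,Y)$ is the space of diffuse kernels on $\Omega$ modulo the null ones. Writing $[k]$ for the class of $k$, an operator $U$ between $L_1$-spaces acts by $[k]U=[kU]$.*

*Proof.* (a) Let $T=(T_1,T_2):A\to Y_0$. Then $T_2$ is representable, and so is $\Lambda T_1=-\pi T_2$. By (9), Lemma 2.3(b) and Lemma 4.2(a), $T_1$ is representable. Hence $T$ is representable as an operator into the closed subspace $Y_0$, and it lifts to $\ell_1$. Since $\operatorname{Ext}(A,\ell_1)=0$, this proves (a).

(b) By Fact 2.5(a) and Lemma 4.1(d) applied to $B'$, the connecting maps give isomorphisms
$$\operatorname{Ext}^2(A,Y)\cong\operatorname{Ext}(A,Y_0)\cong\{T:A\to B\}\big/\{T:T\text{ lifts through }\rho\},$$
which are natural in $A$. By Lemma 4.2, it suffices to show that $T$ lifts through $\rho$ if and only if $k_T$ is null.

If $T=\Lambda T_1+\pi T_2$, then $k_T$ is null by (9) and $VL=0$.

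Conversely, suppose $k_T$ is null, and put
$$h(\omega,y)=\sum_{\gamma\in\Gamma}\theta(y,\gamma y)\,k_T(\omega,\gamma y).$$
By Lemma 2.3(c), applied on each orbit, $h$ is a kernel and $Lh(\omega,\cdot)=k_T(\omega,\cdot)$. It is diffuse because $k_T$ is. So $h=k_{T_1}$ for some $T_1:A\to B'$. Then $T-\Lambda T_1$ is representable, and therefore lifts through $\pi$. ∎

Let $\mathcal F$ be the countable set of nonempty finite subsets of $\Gamma$, and let $A_0=L_1(K\times\mathcal F)$. Using Fact 2.5(d), define $R:A_0\to A_0$ by the measures
$$R_{(x,\{1\})}=\sum_yL(x,y)\,\delta_{(y,\{1\})},$$
$$R_{(x,F)}=\frac1{|F|}\Bigl(|F|^{1/r}\delta_{(x,F)}-\sum_{\gamma\in F}\delta_{(\gamma x,\{1\})}\Bigr)\qquad(F\ne\{1\}).$$
Fix a surjection $\pi':\ell_1\to A_0$, and let $X$ be the kernel of the surjection $(f,e)\mapsto Rf+\pi'e$. By Fact 2.5(b), $X$ is a separable $\mathcal L_1$-space. Let $\mathsf p\in\operatorname{Ext}(A_0,X)$ be the class of
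$$0\to X\to A_0\oplus\ell_1\to A_0\to0 .\tag{10}$$
Finally, let $k^0((x,F),y)=|F|^{-1/r}1_{Fx}(y)$. This is a diffuse kernel on $K\times\mathcal F$, and it is not null.

**Lemma 4.4.**

(a) *For a kernel $k$ on $K\times\mathcal F$, the kernel $kR$ is null if and only if $k-ck^0$ is null for some scalar $c$.*

(b) *$\operatorname{Ext}(X,Y)$ is one-dimensional. It is spanned by a class $\mathsf z$ whose Yoneda product with $\mathsf p$ is $[k^0]$.*

*Proof.* (a) Put $u(x,O')=Vk((x,\{1\}),O')$. The kernel $kR$ is null exactly when, for almost all $x$ and all $O'$ and $F$,
$$(Lu(\cdot,O'))(x)=0,\qquad\sum_{\gamma\in F}u(\gamma x,O')=|F|^{1/r}\,Vk((x,F),O').\tag{11}$$
The kernel $k^0$ satisfies (11), which gives one direction.

Conversely, $Vk$ is bounded by Lemma 2.3(a), so (11) implies the hypotheses of Theorem 2. Hence $k-ck^0$ is null on $K\times\{\{1\}\}$ for some $c$. By the second equation in (11), it is null on all of $K\times\mathcal F$.

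(b) By Lemma 4.3(a), the sequence (10) yields an exact sequence
$$0\to\operatorname{Ext}(X,Y)\to\operatorname{Ext}^2(A_0,Y)\to\operatorname{Ext}^2(A_0\oplus\ell_1,Y)=\operatorname{Ext}^2(A_0,Y).$$
The first map is the product with $\mathsf p$, and the second is $[k]\mapsto[kR]$. Now apply (a). ∎

Let $0\to Y\xrightarrow{\,i\,}Z\to X\to0$ represent $\mathsf z$. For an operator $Q:Y\to Y$, define the scalar $\chi(Q)$ by $Q_*\mathsf z=\chi(Q)\mathsf z$. Then $\chi$ is linear, multiplicative and unital, and $Q_*[k^0]=\chi(Q)[k^0]$. We use $\chi$ to distinguish the twisted sums.

**Lemma 4.5.** *Let $E$ be $X$ or $Z$. Then $\chi(TS)=0$ for all operators $S:Y\to E$ and $T:E\to Y$.*

*Proof.* Let $A$ be an $L_1$-space. By (10) and Fact 2.5(a), we have $\operatorname{Ext}^2(A,X)=0$, and every element of $\operatorname{Ext}(A,X)$ has the form $\mathsf pU$ for some $U:A\to A_0$. If $E=X$, then $S_*[k^0]=0$ and we are done.

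Let $E=Z$. The long exact sequence shows that $i_*:\operatorname{Ext}^2(A,Y)\to\operatorname{Ext}^2(A,Z)$ is onto, and that
$$\ker i_*=\{[k^0U]:U:A\to A_0\}.\tag{12}$$
Choose a diffuse kernel $k$ on $\Omega=K\times\mathcal F$ with $i_*[k]=S_*[k^0]$, and put $Q=Ti$. Then $\chi(TS)[k^0]=Q_*[k]$, so we must show that $Q_*[k]=0$.

By Lusin–Novikov, write $k(\omega,\cdot)=\sum_na_n(\omega)1_{\{y_n(\omega)\}}$, where $a_n$ and $y_n$ are Borel and the points $y_n(\omega)$ with $a_n(\omega)\ne0$ are distinct. Take a finite measure equivalent to that of $\Omega$, restrict it to $\{a_n\ne0\}$, and push it forward by $y_n$. Choose a $\Gamma$-invariant $\mu$-null Borel set $N\subseteq K$ that carries the singular parts of all these image measures. Put $k'(\omega,y)=1_N(y)k(\omega,y)$.

We claim that $k'$ is null. Since $i_*[kR]=S_*[k^0R]=0$, by (12) the kernel $kR-k^0U$ is null for some $U$. For almost all $\omega$ the measure $|U_\omega|$ gives no mass to $N\times\mathcal F$, so $(k^0U)(\omega,\cdot)$ vanishes on $N$. As $N$ is a union of orbits, $k'R$ is null. By Lemma 4.4(a), $k'-ck^0$ is null for some $c$. Looking at the orbits outside $N$ gives $c=0$, which proves the claim.

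Replacing $k$ by $k-k'$, we may assume that the image measures above are absolutely continuous. Each finite partial sum of the series for $k$ then has the form $k^0U$, where $U_\omega$ is the corresponding partial sum of $\sum_na_n(\omega)\delta_{(y_n(\omega),\{1\})}$. By (12), $Q_*$ annihilates the classes of these partial sums.

By Egorov's theorem, $\Omega$ is almost covered by countably many sets $P$ on which the series converges uniformly in $\ell_r(K)$. Fix such a $P$. For each $j\in\mathbb N$, write $k$ on $P$ as a partial sum plus $2^{-j}t_j$, where $\|t_j(\omega,\cdot)\|_r\le1$. Together the $t_j$ form a single diffuse kernel $t$ on $P\times\mathbb N$.

Write $Q_*[t]=[\tilde t\,]$ and $Q_*[k]=[\tilde k]$. The map $Q_*$ commutes with the inclusions of $L_1(P)$ into $A_0$ and into $L_1(P\times\mathbb N)$. Hence, for every $j$, the kernel
$$\tilde k(\omega,y)-2^{-j}\,\tilde t((\omega,j),y)$$
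is null on $P$. Since $\tilde t$ is bounded in $\ell_r(K)$, letting $j\to\infty$ shows that $\tilde k$ is null on $P$. Thus $Q_*[k]=0$. ∎

**Proof of Theorem 1.** Part (a) follows from Lemma 4.4(b) and the additivity of $\operatorname{Ext}$.

For (b), additivity identifies $\operatorname{Ext}(X^l,Y^l)$ with the space of scalar $l\times l$ matrices. Multiplication on either side by an invertible matrix is induced by an automorphism of $X^l$ or $Y^l$, so it does not change the isomorphism type of the middle space. Hence every twisted sum is isomorphic to one of
$$Z_j=Z^j\oplus(X\oplus Y)^{l-j},\qquad0\le j\le l,$$
where $j$ is the rank of the matrix, and all these spaces occur.

For a Banach space $E$, let $\operatorname{rk}E$ be the rank of the bilinear form $(S,T)\mapsto\chi(TS)$, where $S:Y\to E$ and $T:E\to Y$. This is an isomorphism invariant, and it is additive over finite direct sums. Since $\chi$ is multiplicative and unital, $\operatorname{rk}Y=1$. By Lemma 4.5, $\operatorname{rk}X=\operatorname{rk}Z=0$. So $\operatorname{rk}Z_j=l-j$, and the $l+1$ spaces $Z_j$ are pairwise non-isomorphic. ∎

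**Corollary 4.6.** *There are closed subspaces $X_1$ and $Y_1$ of $\ell_1$, with $X_1$ an $\mathcal L_1$-space, such that $\operatorname{Ext}(X_1,Y_1)$ is one-dimensional. The algebra of operators on $X_1$ has a character, and the spaces $X_1^n$, $n\ge1$, are pairwise non-isomorphic.*

*Proof.* Let $X_1$ and $Y_1$ be the kernels of surjections $\ell_1\to X$ and $\ell_1\to Y$. By Fact 2.5(b), $X_1$ is an $\mathcal L_1$-space. By Fact 2.5(a),
$$\operatorname{Ext}(X_1,Y_1)\cong\operatorname{Ext}^2(X,Y_1)\cong\operatorname{Ext}(X,Y).$$
The action of the operators of $X_1$ on this line is a character, and $\dim\operatorname{Ext}(X_1^n,Y_1)=n$. ∎

## References

[Ad] S. Adams, *Trees and amenable equivalence relations*, Ergodic Theory Dynam. Systems 10 (1990), 1–14.

[AH] S. A. Argyros and R. G. Haydon, *A hereditarily indecomposable $\mathcal L_\infty$-space that solves the scalar-plus-compact problem*, Acta Math. 206 (2011), 1–54.

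[BL] J. Bergh and J. Löfström, *Interpolation Spaces*, Springer, 1976.

[BM] U. Bader and R. Muchnik, *Boundary unitary representations – irreducibility and rigidity*, J. Mod. Dyn. 5 (2011), 49–69.

[CC1] F. Cabello Sánchez and J. M. F. Castillo, *The long homology sequence for quasi-Banach spaces, with applications*, Positivity 8 (2004), 379–394.

[CC2] F. Cabello Sánchez and J. M. F. Castillo, *Stability constants and the homology of quasi-Banach spaces*, Israel J. Math. 198 (2013); arXiv:1307.4382.

[CC3] F. Cabello Sánchez and J. M. F. Castillo, *Homological Methods in Banach Space Theory*, Cambridge University Press, 2023.

[CCG] F. Cabello Sánchez, J. M. F. Castillo and R. García, *Homological dimensions of Banach spaces*, arXiv:1908.06526.

[DU] J. Diestel and J. J. Uhl, *Vector Measures*, American Mathematical Society, 1977.

[Fi] T. Figiel, *An example of infinite dimensional reflexive Banach space non-isomorphic to its Cartesian square*, Studia Math. 42 (1972), 295–306.

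[FP] A. Figà-Talamanca and M. A. Picardello, *Harmonic Analysis on Free Groups*, Dekker, 1983.

[Ga] Ł. Garncarek, *Boundary representations of hyperbolic groups*, arXiv:1404.0903.

[GM] N. Ghoussoub and B. Maurey, *Counterexamples to several problems concerning $G_\delta$-embeddings*, Proc. Amer. Math. Soc. 92 (1984), 409–412.

[Ka1] N. J. Kalton, *The three space problem for locally bounded F-spaces*, Compositio Math. 37 (1978), 243–276.

[Ka2] N. J. Kalton, *The endomorphisms of $L_p$ $(0\le p\le1)$*, Indiana Univ. Math. J. 27 (1978), 353–381.

[Ke] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[KP] N. J. Kalton and N. T. Peck, *Twisted sums of sequence spaces and the three space problem*, Trans. Amer. Math. Soc. 255 (1979), 1–30.

[KPe] N. J. Kalton and A. Pełczyński, *Kernels of surjections from $\mathcal L_1$-spaces with an application to Sidon sets*, Math. Ann. 309 (1997), 135–158.

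[LR] J. Lindenstrauss and H. P. Rosenthal, *The $\mathcal L_p$ spaces*, Israel J. Math. 7 (1969), 325–349.

[LS] J. Lindenstrauss and C. Stegall, *Examples of separable spaces which do not contain $\ell_1$ and whose duals are non-separable*, Studia Math. 54 (1975), 81–105.

[Ng] K.-F. Ng, *On a theorem of Dixmier*, Math. Scand. 29 (1971), 279–280.

[PX] G. Pisier and Q. Xu, *Random series in the real interpolation spaces between the spaces $v_p$*, in Lecture Notes in Math. 1267, Springer, 1987.

[Su] D. Sullivan, *Discrete conformal groups and measurable dynamics*, Bull. Amer. Math. Soc. 6 (1982), 57–73.

[Wa] S. Wagon, *The Banach–Tarski Paradox*, Cambridge University Press, 1985.
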